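# A Short Proof That Graph Colouring Is Hard for Polynomial Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauria and Nordström proved that for every $k\ge 3$ there are explicit non-$k$-colourable graphs of bounded degree for which polynomial calculus, over any field, needs linear degree and exponential size to refute $k$-colourability. We give a short proof of this theorem that assumes no earlier degree lower bound and needs only ordinary edge expanders. Our graphs encode the claim that a Tseitin system is solvable modulo 2 or modulo 3. Every assignment to the Tseitin variables gives a legal partial colouring, and the degree bound follows by applying one explicit linear functional to the lines of a refutation. The graphs have $O(kn)$ vertices and maximum degree $O(k)$, compared with the original $O(k^4n)$ and $O(k^2)$.

## 1 Introduction

How hard is it to certify that a graph has no legal colouring with $k$ colours? An algebraic approach is to describe the legal colourings by polynomial equations and then derive $1=0$ from them. Algorithms based on Gröbner bases or Hilbert's Nullstellensatz work in this way, and their reasoning is captured by the proof system *polynomial calculus* [CEI96]. This paper gives an elementary proof that such derivations sometimes need linear degree and exponential size.

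### 1.1 Brief Background

The first such lower bound is due to Lauria and Nordström [LN17]. They reduce the functional pigeonhole principle to colouring and simulate the reduction inside polynomial calculus. The hardness comes from a theorem of Mikša and Nordström [MN15], whose proof extends the ideal reduction method of Alekhnovich and Razborov [AR03]. Explicit instances are obtained from unique-neighbour expanders [AC02].

Two other approaches have appeared since. Atserias and Ochremiak [AO19] showed that the standard reductions between constraint satisfaction problems preserve degree lower bounds. This lets them transfer to colouring the bound of Buss et al. [BGIP01] for Tseitin systems modulo $p$, which holds only in characteristic different from $p$. Conneryd et al. [CdRN+23] used the Alekhnovich–Razborov method to prove linear degree bounds over all fields for sparse random graphs. Their instances are not explicit.

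It is also known how to make Tseitin systems hard in all characteristics at once. Working on graph isomorphism, Berkholz and Grohe [BG17] took the disjunction of a system modulo 2 and a system modulo 3. Lichter and Pago [LP25] use a similar disjunction, whose hardness over every field follows from [BGIP01], as noted in [CGP26]. One could therefore assemble another proof of the Lauria–Nordström theorem from this disjunction, the lower bound in [BGIP01], and the reductions in [AO19]. We start from the same disjunction, but replace the rest of this chain by a direct argument.

### 1.2 Our Contributions

We give a new proof of the main theorem of [LN17].

**Theorem 1.1 (informal).** *For each fixed $k\ge3$ there is one explicit family of non-$k$-colourable graphs, with $O(n)$ vertices and bounded degree, whose colouring equations require polynomial calculus degree $\Omega(n)$ and size $\exp(\Omega(n))$ over every field.*

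The degree bound uses one outside result, the existence of explicit edge expanders. As in [LN17], the size bound then follows from the size–degree relation in [IPS99]. A few more lines recover the degree bound of [LN17] for the roots-of-unity encoding used in [DLMM08].

### 1.3 Techniques

Our graph has a vertex for each local solution of each Tseitin equation, with edges between conflicting solutions as in [FGL+96]. An odd cycle forces some solution of each equation to be selected. This device comes from Tutte's construction of graphs of large chromatic number [Des54].

An assignment $f$ to the Tseitin variables colours the parts of the graph belonging to the equations it satisfies, and we leave the other parts uncoloured. Each colouring variable thereby becomes a function of $f$. Each colouring axiom becomes either zero or, up to sign, the indicator that one equation fails. Consequently no reduction has to be simulated inside the proof system.

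We expand these functions in characters and apply the functional that Grigoriev [Gri01] and Schoenebeck [Sch08] used for sums-of-squares lower bounds, here taken modulo $p$. The use of characters, and the idea behind the multiplication step, go back to the analysis of binomial systems in [BGIP01, BI10]. In our version this analysis is a short induction on the lines of the given refutation. It needs no normal form for derivations, and no monomial orders, closures or reduction operators.

### 1.4 Outline of This Paper

Section 2 fixes definitions. Section 3 constructs the graphs and proves the main theorem. Section 4 treats the roots-of-unity encoding, and Section 5 has some final remarks.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and $\mathbb Z_p$ denotes the integers modulo $p$.

### 2.1 Proof Complexity

Let $\mathcal S$ be a set of polynomials over a field $\mathbb F$, called *axioms*. A *polynomial calculus (PC) refutation* of $\mathcal S$ is a sequence of polynomials ending in $1$, in which each line is

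- an axiom,
- a linear combination of two earlier lines, or
- an earlier line multiplied by a variable.

Its *degree* is the largest degree of a line. Its *size* is the sum over all lines of the number of monomials in the line. A refutation over $\mathbb F$ is also a refutation over the algebraic closure of $\mathbb F$, so for degree lower bounds we may assume that $\mathbb F$ is algebraically closed.

**Theorem 2.1 ([IPS99]).** *Let $\mathcal S$ be a set of polynomials of degree at most $d_0$ in $M$ variables, containing $x^2-x$ for each variable $x$. If every PC refutation of $\mathcal S$ has degree at least $d\ge d_0$, then every PC refutation of $\mathcal S$ has size $\exp(\Omega((d-d_0)^2/M))$.*

### 2.2 The Graph Colouring Problem

A *partial $k$-colouring* of a graph $G$ assigns colours from $[k]$ to some of its vertices. It is *legal* if no two adjacent vertices receive the same colour. The graph is *$k$-colourable* if all its vertices can be coloured legally. This is encoded by the set $\mathrm{Col}(G,k)$ of axioms

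$$
\begin{aligned}
&\textstyle\sum_{c\in[k]}x_{w,c}-1 && w\in V(G), &&\text{(2.1a)}\\
&x_{w,c}\,x_{w,c'} && w\in V(G),\ c\ne c'\in[k], &&\text{(2.1b)}\\
&x_{w,c}\,x_{w',c} && ww'\in E(G),\ c\in[k], &&\text{(2.1c)}\\
&x_{w,c}^2-x_{w,c} && w\in V(G),\ c\in[k], &&\text{(2.1d)}
\end{aligned}
$$

where $x_{w,c}=1$ says that $w$ has colour $c$.

## 3 Worst-Case Lower Bound for Polynomial Calculus

The proof has three steps.

1. We turn a Tseitin system into a non-$k$-colourable graph, in such a way that assignments give legal partial colourings.
2. We define a space of *null* functions of the assignment, which does not contain the constant $1$.
3. We observe that every line of a low-degree refutation would give a null function.

We start from a standard expander.

**Theorem 3.1 ([GG81]; see [HLW06, Sections 4 and 8]).** *For every $m\ge2$ one can construct, in time polynomial in $m$, an $8$-regular bipartite multigraph $H=(V,E)$ on $N=2m^2$ vertices in which at least $\frac25|X|$ edges leave each set $X\subseteq V$ of size at most $N/2$.*

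Concretely, $H$ is the bipartite double cover of the Margulis–Gabber–Galil graph on $\mathbb Z_m^2$. Its second largest eigenvalue is at most $5\sqrt2$, so its edge expansion is at least $(8-5\sqrt2)/2>2/5$. In particular, $H$ is connected.

Call the sides of $H$ side 1 and side 2. Let $i(v)\in\{1,2\}$ be the side of $v$, and let $E(v)$ be the set of eight edges at $v$. Fix a vertex $r$ on side 1, and put $b_r=1$ and $b_v=0$ for $v\ne r$. For $p\in\{2,3\}$, the *Tseitin system modulo $p$* asks for an assignment $f\colon E\to\mathbb Z_p$ that satisfies

$$\sum_{e\in E(v)}f(e)\equiv b_v \pmod p \tag{$T_v$}$$

for all $v\in V$. It has no solution, since the equations on side 1 add up to $\sum_{e\in E} f(e)\equiv1$ and those on side 2 add up to $\sum_{e\in E} f(e)\equiv0$.

A *state* at $v$ is a triple $(v,p,g)$, where $p\in\{2,3\}$ and $g\colon E(v)\to\mathbb Z_p$ satisfies $(T_v)$. The number of states at $v$ is $q=2^7+3^7$, which is odd. Two states at adjacent vertices $u,v$ are *compatible* if they have the same modulus and agree on all edges between $u$ and $v$.

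We now define a graph $G$, whose vertex set is a disjoint union of *blocks* $B_v$ for $v\in V$. Some vertices come with a *list* of permitted colours, and the last item below enforces these lists.

- **States.** The block $B_v$ contains the states at $v$, each with list $\{i(v),3\}$. States at adjacent vertices of $H$ are joined if they are not compatible.
- **Cycles.** For each state $s$ at $v$, the block $B_v$ contains a *twin* $\hat s$ with list $\{1,2,3\}$, which is joined to $s$. The $q$ twins in $B_v$ are joined in a cycle, in any order.
- **Palettes.** The block $B_v$ contains a clique on $k$ further vertices $(v,1),\dots,(v,k)$. We join $(u,c)$ to $(v,c')$ whenever $u,v$ are adjacent in $H$ and $c\neq c'$. Each state or twin in $B_v$ is joined to $(v,c)$ for all $c\in[k]$ outside its list.

The graph $G$ has $(2q+k)N=O(kN)$ vertices and maximum degree at most $8q+9k=O(k)$.

**Lemma 3.2.** *The graph $G$ is not $k$-colourable.*

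*Proof.* Suppose that $G$ has a legal $k$-colouring. Each palette uses all $k$ colours. If $u,v$ are adjacent in $H$, then $(v,c)$ is joined to all vertices of the palette of $u$ except $(u,c)$, so it has the same colour as $(u,c)$. Since $H$ is connected, we can rename the colours so that every $(v,c)$ has colour $c$. Every state and twin then has a colour from its list.

If all states at $v$ had colour $i(v)$, the odd cycle in $B_v$ would be legally coloured with the two colours in $\{1,2,3\}\setminus\{i(v)\}$, which is impossible. So at each $v$ we can choose a state of colour 3. No two chosen states are joined in $G$, and hence those at adjacent vertices of $H$ are compatible. As $H$ is connected, they all have the same modulus $p$. Together they form a solution of the Tseitin system modulo $p$, a contradiction. ∎

**Lemma 3.3.** *Let $p\in\{2,3\}$. To every $f\colon E\to\mathbb Z_p$ one can assign a legal partial $k$-colouring $\chi_f$ of $G$ so that the following hold for each $v\in V$.*

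1. *All of $B_v$ is coloured if $f$ satisfies $(T_v)$, and none of $B_v$ is coloured otherwise.*
2. *The restriction of $\chi_f$ to $B_v$ depends only on $f|_{E(v)}$.*

*Proof.* If $f$ satisfies $(T_v)$, let $s=(v,p,f|_{E(v)})$. Give $s$ colour 3, and give $\hat s$ and all other states at $v$ colour $i(v)$. The other twins in $B_v$ form a path. Colour it alternately with the two colours in $\{1,2,3\}\setminus\{i(v)\}$, in a way fixed in advance for each $s$. Finally, give $(v,c)$ colour $c$. If $f$ violates $(T_v)$, leave $B_v$ uncoloured.

This is legal inside each block and between palettes. Two states on opposite sides can share only the colour 3. In that case both are restrictions of $f$, so they are not joined. ∎

For the second step, fix an algebraically closed field $\mathbb F$. Choose $p\in\{2,3\}$ different from its characteristic, and let $\omega\in\mathbb F$ be a primitive $p$th root of unity. We work in the algebra $\mathcal A$ of all functions $\mathbb Z_p^E\to\mathbb F$, with pointwise operations.

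The *characters* $f\mapsto\omega^{\sum_e a_ef(e)}$, for $a\in\mathbb Z_p^E$, form a group under multiplication and a basis of $\mathcal A$. The *weight* of a character is the number of edges $e$ with $a_e\ne0$. A function has *weight at most $t$* if it is a linear combination of characters of weight at most $t$. Weight is subadditive under products, and a character has the same weight as its inverse. A function that depends on only $t$ edges has weight at most $t$, because it can be expanded in the characters on those edges.

For $v\in V$ define the character

$$z_v(f)=\omega^{\pm\sum_{e\in E(v)}f(e)},$$

with sign $+$ on side 1 and sign $-$ on side 2. Then $f$ satisfies $(T_v)$ exactly when $z_v(f)=\omega^{b_v}$. Hence the function

$$U_v=1-\frac1p\sum_{j=0}^{p-1}\omega^{-jb_v}z_v^{\,j} \tag{3.1}$$

equals $0$ when $(T_v)$ holds and $1$ when it fails.

For $\varphi\colon V\to\mathbb Z_p$, write $z^\varphi=\prod_v z_v^{\varphi(v)}$, and let $|\varphi|$ be the size of the support of $\varphi$. In the character $z^\varphi$, an edge $e$ between $u$ on side 1 and $v$ on side 2 has coefficient

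$$a_e=\varphi(u)-\varphi(v). \tag{3.2}$$

Call a character *local* if it equals $z^\varphi$ for some $\varphi$ with $|\varphi|<N/2$. This $\varphi$ is unique. Indeed, by (3.2) and connectivity two candidates differ by a constant, and there is a vertex at which both vanish. We can therefore define a linear map $L\colon\mathcal A\to\mathbb F$ by

$$L(z^\varphi)=\omega^{\varphi(r)}\ \text{ if }|\varphi|<N/2,\qquad L(\alpha)=0\ \text{ if the character }\alpha\text{ is not local}.$$

Thus $L$ gives a local character the value that the Tseitin equations predict for it. In particular, $L(1)=1$ and $L(z_v^{\,j})=\omega^{jb_v}$.

In the next two lemmas, $D$ is any integer with $8\le D<N/30$.

**Lemma 3.4.** *Let $\alpha,\beta$ be characters such that $\alpha$, $\beta$ and $\alpha\beta$ have weight at most $3D$. If $\alpha$ is local, then $L(\alpha\beta)=L(\alpha)L(\beta)$.*

*Proof.* Write $\alpha=z^\varphi$ with $|\varphi|<N/2$. By (3.2), every edge leaving the support of $\varphi$ counts towards the weight of $\alpha$. Expansion gives $\frac25|\varphi|\le3D$, so in fact $|\varphi|<N/4$.

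If neither $\beta$ nor $\alpha\beta$ is local, both sides of the identity are zero. Otherwise, by the same estimate, one of them is $z^\psi$ with $|\psi|<N/4$. The other is then $z^{\psi+\varphi}$ or $z^{\psi-\varphi}$, and $|\psi\pm\varphi|<N/2$. So all three characters are local, and the identity follows from the definition of $L$. ∎

Call $P\in\mathcal A$ *null* if $P$ has weight at most $D$ and $L(\gamma P)=0$ for every character $\gamma$ of weight at most $D$. The null functions form a vector space. It does not contain $1$, because $L(1)=1$.

**Lemma 3.5.**

1. *Every $U_v$ is null.*
2. *If $P$ is null, and $Q$ and $QP$ have weight at most $D$, then $QP$ is null.*

*Proof.* Each $z_v^{\,j}$ is local and has weight at most $8\le D$. For a character $\gamma$ of weight at most $D$, Lemma 3.4 gives $L(\gamma z_v^{\,j})=\omega^{jb_v}L(\gamma)$. By (3.1) we get $L(\gamma U_v)=L(\gamma)-L(\gamma)=0$, which proves part 1.

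For part 2, note that $\gamma Q$ has weight at most $2D$ whenever $\gamma$ has weight at most $D$. So it suffices to show that $L(\alpha P)=0$ for every character $\alpha$ of weight at most $2D$. Write $P=\sum_j\lambda_j\beta_j$, where $\lambda_j\in\mathbb F$ and the $\beta_j$ are characters of weight at most $D$.

If no $\alpha\beta_j$ is local, then $L(\alpha P)=0$ by definition. Otherwise, say that $\alpha\beta_1$ is local. The characters $\alpha\beta_1$ and $\beta_1^{-1}\beta_j$ and their product $\alpha\beta_j$ all have weight at most $3D$. Lemma 3.4 therefore yields

$$L(\alpha P)=\sum_j\lambda_j\,L(\alpha\beta_1)\,L(\beta_1^{-1}\beta_j)=L(\alpha\beta_1)\,L(\beta_1^{-1}P)=0,$$

where the last equality holds because $P$ is null. ∎

The third step completes the proof of the main theorem.

**Theorem 3.6.** *For all integers $k\ge3$ and $n\ge1$ one can construct, in time polynomial in $k$ and $n$, a non-$k$-colourable graph $G_n$ with $O(kn)$ vertices and maximum degree $O(k)$ such that, over every field, all PC refutations of $\mathrm{Col}(G_n,k)$ have degree at least $n/120$. For fixed $k$, all such refutations have size $\exp(\Omega(n))$.*

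*Proof.* Let $G_n$ be the graph $G$ for $m=\max\{2,\lceil\sqrt n\,\rceil\}$, so that $2n\le N=O(n)$. This graph does not depend on the field. It has the stated number of vertices and maximum degree, and by Lemma 3.2 it is not $k$-colourable.

Suppose that $\mathrm{Col}(G_n,k)$ has a refutation over $\mathbb F$ of degree $d<N/240$. No axiom is constant, so $d\ge1$, and $D=8d$ satisfies $8\le D<N/30$. Substitute for each variable $x_{w,c}$ the function $X_{w,c}\in\mathcal A$ given by

$$X_{w,c}(f)=\begin{cases}1&\text{if $\chi_f$ gives $w$ the colour $c$,}\\0&\text{otherwise.}\end{cases}$$

By Lemma 3.3 this function depends on at most 8 edges. Every line of the refutation therefore becomes a function of weight at most $8d=D$. We show by induction that all these functions are null.

Since every $\chi_f$ is a legal partial colouring, the axioms (2.1b)–(2.1d) become identically zero. The axiom (2.1a) for $w\in B_v$ becomes $-U_v$, which is null by part 1 of Lemma 3.5. Linear combinations of null functions are null, and multiplication steps are covered by part 2 of Lemma 3.5.

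The last line is $1$, which is not null. This contradiction shows that $d\ge N/240\ge n/120$. Finally, $\mathrm{Col}(G_n,k)$ has $O(k^2n)$ variables and axioms of degree at most 2, so Theorem 2.1 gives the size bound. ∎

## 4 Degree Lower Bound for the Roots-of-Unity Encoding

When the characteristic of $\mathbb F$ does not divide $k$, colourability can also be encoded with one variable $y_w$ per vertex, as in [DLMM08]. The axioms are

$$y_w^k-1\quad(w\in V(G)),\qquad\qquad \sum_{j=0}^{k-1}y_w^{\,j}\,y_{w'}^{\,k-1-j}\quad(ww'\in E(G)), \tag{4.1}$$

and there are no Boolean axioms. Our argument applies directly to this encoding too.

**Corollary 4.1.** *Over every field whose characteristic does not divide $k$, all PC refutations of (4.1) for $G_n$ have degree at least $n/120$.*

*Proof.* Suppose that there is a refutation of degree $d<N/240$. All axioms have degree at least 2, so $D=8d$ satisfies $16\le D<N/30$. Take $\mathbb F$ algebraically closed, and let $\zeta\in\mathbb F$ be a primitive $k$th root of unity. Substitute for $y_w$ the function $Y_w$ whose value at $f$ is $\zeta^{\chi_f(w)}$ if $\chi_f$ colours $w$, and $0$ otherwise. It has weight at most 8.

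The vertex axiom for $w\in B_v$ becomes $-U_v$. The edge polynomial vanishes at any two distinct $k$th roots of unity, so the edge axiom for $w\in B_u$ and $w'\in B_v$ becomes

$$U_uY_{w'}^{k-1}+U_vY_w^{k-1}.$$

The powers $Y_w^{k-1}$ and $Y_{w'}^{k-1}$ each depend on at most 8 edges. Both summands thus have weight at most $16\le D$, and they are null by Lemma 3.5. The induction in the proof of Theorem 3.6 now shows that $1$ is null, a contradiction. ∎

A Nullstellensatz certificate of degree $d$ yields a PC refutation of degree at most $d$. The bound therefore also holds for such certificates, including certificates of non-3-colourability over $\mathrm{GF}(2)$.

## 5 Concluding Remarks

We have proved the Lauria–Nordström lower bound directly from edge expansion, with the field entering only through the choice of a modulus $p$ and a root of unity $\omega$. The dependence of the graphs on $k$ is linear, but the absolute constants are large, since each block has $q=2315$ states. Starting from a cubic bipartite expander would reduce this number to $2^2+3^2=13$, with the same proof and different numerical constants.

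Our graphs differ from those in [LN17]. That paper also shows that its particular instances have short cutting planes refutations, and we make no such claim for ours. Our argument also relies on the group structure of the Tseitin system, which the random graphs in [CdRN+23] lack. This suggests a question.

**Open Problem 1.** *Can the linear degree lower bound for colouring sparse random graphs be proved with a similarly explicit functional, without reduction modulo ideals?*
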